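\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\Ric}{\mathrm{Ric}}
\begin{document}
\title[Heat kernels on forms]{The power of time in heat kernel bounds on forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a doubling manifold with a Gaussian heat kernel bound on functions, the heat kernel on forms exceeds a Gaussian by at most a power of time. We find the optimal power in terms of the constant in an integrated Kato inequality, and show that the Hodge Laplacian on $1$-forms attains it. For $1$-forms this strictly lowers the exponent of Magniez and Ouhabaz, and positivity can replace the strong positivity assumed by Coulhon and Zhang. For Schr\"odinger operators we also find the optimal dependence on the $L^p$ class of the potential.
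\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Our purpose is to measure how far the heat kernel on differential forms can exceed a Gaussian for large time, when the negative part of the curvature is dominated by the Laplacian.

Throughout, $M$ is a complete, connected, non-compact Riemannian manifold of dimension $n\ge2$, with distance $d$ and open balls $B(x,r)$ of volume $|B(x,r)|$. The non-negative Laplacian on functions is $\Delta$, and $p_t$ is the kernel of $P_t=e^{-t\Delta}$. The Hodge Laplacian on $1$-forms is $\vec\Delta$, with heat kernel $\vec p_t$. Coulhon and Zhang \cite{CZ} obtained bounds of the form
\begin{equation}\label{goal}
|\vec p_t(x,y)|\le \frac{C\,t^{\alpha}}{|B(x,\sqrt t)|}\,e^{-c\,d^2(x,y)/t},\qquad x,y\in M,\ t\ge1 .
\end{equation}
We study the following question.

\smallskip
{\it What is the smallest exponent $\alpha$ for which \eqref{goal} holds?}
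\smallskip

We work with an operator $\cL=\nabla^*\nabla+\cR$ on a Euclidean vector bundle $E$ of finite rank. Here $\nabla$ is a metric connection and $\cR$ is a locally bounded field of symmetric endomorphisms. We write $V(x)\ge0$ for the negative part of the lowest eigenvalue of $\cR(x)$, and
$$Q(\omega)=\int_M|\nabla\omega|^2+\langle\cR\omega,\omega\rangle .$$
By Bochner's formula this covers $\vec\Delta$, with $\cR=\Ric$, and the Hodge Laplacian in every degree. It also covers $\Delta-V$ on functions. We use the four assumptions of \cite{CZ}.

\medskip
{\it Assumption (A). $|B(x,2r)|\le C|B(x,r)|$ for all $x\in M$, $r>0$.}

\medskip
{\it Assumption (B). $p_t(x,y)\le C|B(x,\sqrt t)|^{-1}e^{-c\,d^2(x,y)/t}$ for all $x,y\in M$, $t>0$.}

\medskip
{\it Assumption (C). The function $V$ is bounded.}

\medskip
{\it Assumption (D). $\inf_x|B(x,1)|>0$.}

\medskip
Under (A) there is $\nu_0$ such that $|B(x,R)|\le C(R/r)^{\nu_0}|B(x,r)|$ for $0<r\le R$. Only large scales will affect $\alpha$, so we let $\nu>2$ be any number such that
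\begin{equation}\label{nu}
|B(x,R)|\le C(R/r)^{\nu}|B(x,r)|,\qquad 1\le r\le R .
\end{equation}

The size of $V$ is measured by a constant $A$ in the inequality
\begin{equation}\label{sp}
\int_M Vf^2\le A\int_M|\nabla f|^2,\qquad f\in C_0^\infty(M).
\end{equation}
The operator $\Delta-V$ is called strongly positive when one can take $A<1$. Our main hypothesis is the integrated Kato inequality
\begin{equation}\label{K}\tag{$K_s$}
Q(\omega)\ge s^2\int_M\big|\nabla|\omega|\big|^2,\qquad\omega\in C_0^\infty(E),
\end{equation}
where $0<s<1$. Since $|\nabla|\omega||\le|\nabla\omega|$, strong positivity implies \eqref{K} with $s=\sqrt{1-A}$. So does the weaker condition
\begin{equation}\label{vsp}
\int_M\langle\cR_-\omega,\omega\rangle\le A\int_M\big(|\nabla\omega|^2+\langle\cR_+\omega,\omega\rangle\big),\qquad A<1,
\end{equation}
where $\cR_\pm$ are the positive and negative parts of $\cR$.

Here is what is known. Under (A)--(D), strong positivity and $V\in L^p$, Theorem 2.1 of \cite{CZ} states \eqref{goal} with $\alpha$ equal to $(1+\varepsilon)A$ if $p=1$, to $(p-\varepsilon)A$ for some $\varepsilon>0$ if $1<p<2$, and to $(p-1+\varepsilon)A$ if $p\ge2$. (We quote the arXiv version.) Magniez and Ouhabaz \cite{MO} assume (A) with $\nu_0>2$, (B), \eqref{vsp} and a local Kato class condition on $V$. They reach every exponent
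\begin{equation}\label{MOexp}
\alpha>\frac{\nu_0-2}{2}\big(1-\sqrt{1-A}\big).
\end{equation}
To our knowledge this is the best general result so far. If $V$ is also small at infinity in a Kato sense, then $\alpha=0$ is possible; see \cite{D1,CDS}, and \cite{D2} for related gradient estimates.

Let us describe our results. In Section \ref{bounds} we prove that \eqref{K} gives the exponent $\alpha=(1-s)(\nu-2)/2$, with no loss. This follows from a pointwise bound which needs neither (C) nor (D). We then show how $V\in L^p$ lowers $\alpha$. For $1$-forms we prove that \eqref{sp} yields a value of $s$ strictly larger than $\sqrt{1-A}$, which stays positive for all $A<n/(n-1)$. Section \ref{opt} contains the examples proving optimality, and states what remains open. In Section \ref{wd} we drop (A) and (B) altogether.

We shall use the following standard facts, valid when $Q\ge0$. The operator $\cL$ is essentially self-adjoint on $C_0^\infty(E)$ \cite{BMS}. The semigroup $e^{-t\cL}$ has a continuous kernel $h_t$, and
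$$|h_{2t}(x,x)|^{1/2}=\sup_{\|f\|_2=1}|e^{-t\cL}f(x)|$$
is non-increasing in $t$. The kernel of $\cos(\sigma\sqrt{\cL})$ is supported in $\{d(x,y)\le|\sigma|\}$; see \cite{Si} and the appendix of \cite{CDS}. By Kato's inequality \cite{HSU}, $u=|e^{-t\cL}f|$ satisfies $\partial_tu+\Delta u\le Vu$ weakly, and under (C)
\begin{equation}\label{dom}
|e^{-t\cL}f|\le e^{t\|V\|_\infty}P_t|f| .
\end{equation}

\section{Bounds for the heat kernel on forms}\label{bounds}

We begin with the statement for $1$-forms.

\begin{theorem}\label{main}
Let $M$ satisfy (A), (B) and (C). Suppose that the negative part $V$ of the Ricci curvature satisfies \eqref{sp} with $0<A<n/(n-1)$, and set
\begin{equation}\label{kappa}
\kappa=\frac{A}{1+\sqrt{1-\frac{n-2}{n-1}A}}\in(0,1).
\end{equation}
Then, for every $c<1/4$, the estimate \eqref{goal} holds with
$$\alpha=\kappa\,\frac{\nu-2}{2}.$$
If moreover (D) holds and $V\in L^p(M)$ for some $1\le p<\nu/2$, it holds with
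$$\alpha=\kappa\,\frac{\nu-2}{\nu-1}\Big(p-\frac12\Big).$$
\end{theorem}

For $A<1$ one has $\kappa<A/(1+\sqrt{1-A})=1-\sqrt{1-A}$. The first exponent is therefore strictly below the threshold in \eqref{MOexp}.

We deduce Theorem \ref{main} from a result on general operators $\cL$. Put
$$\ell(x)=\sup\{r>0:\ V\le r^{-2}\text{ a.e. on }B(x,r)\}\in(0,\infty]$$
and
$$H(x,R)=\frac{|B(x,R)|}{R^2}\int_{\min(\ell(x),R)/2}^{R}\frac{r\,dr}{|B(x,r)|}.$$
Note that $H\ge3/8$, and that under (A) one has $H(x,R)\le C$ for $R\le\ell(x)$.

\begin{theorem}\label{gen}
Assume (A), (B) and \eqref{K}, and let $c<1/4$.

{\rm(a)} For all $x,y\in M$ and $t>0$,
$$|h_t(x,y)|\le C\,\frac{\big[H(x,\sqrt t)H(y,\sqrt t)\big]^{(1-s)/2}}{|B(x,\sqrt t)|}\,e^{-c\,d^2(x,y)/t}.$$

{\rm(b)} If (C) holds, then for $t\ge1$
\begin{equation}\label{power}
|h_t(x,y)|\le\frac{C\,t^\alpha}{|B(x,\sqrt t)|}\,e^{-c\,d^2(x,y)/t},\qquad \|e^{-t\cL}\|_{1,1}\le C\,t^{\alpha/2},
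\end{equation}
with $\alpha=(1-s)(\nu-2)/2$.

{\rm(c)} Assume (C), (D), $V\in L^p(M)$ with $1\le p<\infty$, and \eqref{sp} for some finite $A$. Then \eqref{power} holds with
$$\alpha=(1-s)\,\frac{\nu-2}{\nu-1}\Big(p-\frac12\Big).$$
If in addition $p>1$ and
\begin{equation}\label{unp}
\sup_{x\in M}\int_1^\infty\frac{r\,dr}{|B(x,r)|}<\infty,
\end{equation}
it holds with $\alpha=(1-s)(p-1)$.

In each case $C$ depends only on $c$, on the constants and exponents in the hypotheses and, in {\rm(c)}, on $\|V\|_p$.
\end{theorem}

{\it Remark.} For $p<2$ our exponent for $1$-forms is below $(p-\frac12)A$, which improves on \cite{CZ}. For $p\ge2$ it is below $(p-1)A$ whenever $A\le3/4$, or $n\le5$, or \eqref{unp} holds. In the remaining cases the exponent $(p-1+\varepsilon)A$ stated in \cite{CZ} can be smaller than ours. It is derived there from the same bound for $\Delta-V$. The proof of that bound (Case 3 of Proposition 2.3) uses the $L^p$ norm of $V$ on $M\times\R^3$, which is infinite. Proposition \ref{cone} below shows that the scalar bound cannot hold with a constant depending only on the data. We do not know whether that exponent is valid for $1$-forms in these cases.

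\medskip

Several earlier works are close to ours. Polynomial growth of Schr\"odinger semigroups on $L^1(\R^n)$ was studied by Davies and Simon \cite{DS}. Contractivity on $L^{2/(1+s)}$, $s=\sqrt{1-A}$, is classical for form-bounded potentials. Its extension to a larger open interval of exponents is in \cite{LSV,AO,M}, and \eqref{MOexp} comes from that open interval. For $V=a/|x|^2$ on $\R^n$, the function $H^{(1-s)/2}$ is comparable to $(1+\sqrt t/|x|)^{(1-s)(n-2)/2}$, the sharp weight found for this potential in \cite{MS}.

The proof is organized as follows. Section \ref{kato} reduces Theorem \ref{main} to Theorem \ref{gen}. Section \ref{res} contains the main new tool, an $L^{2/(1+s)}$ inequality whose weight is a resolvent of the Laplacian on functions. Section \ref{point} turns it into pointwise bounds. Section \ref{mass} exploits $V\in L^p$, and Section \ref{end} concludes.

\subsection{An integrated Kato inequality for $1$-forms}\label{kato}

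Harmonic $1$-forms satisfy a refined Kato inequality; see \cite{CGH}, and \cite{LW} for its use together with spectral hypotheses. Part of the gain survives, after integration, for arbitrary $1$-forms.

\begin{proposition}\label{pk}
Let $\cL=\vec\Delta$, and assume \eqref{sp} with $0<A<n/(n-1)$. Then \eqref{K} holds with $s=1-\kappa$.
\end{proposition}

\begin{proof}
At a point where $\omega\ne0$, take an orthonormal frame whose first vector is dual to $\omega/|\omega|$. Put $a_{ij}=(\nabla_i\omega)_j$ and $b=\sum_{i>1}a_{ii}$. Then $\nabla_i|\omega|=a_{i1}$. For $0<\theta<1$, the quantity $\theta|\nabla\omega|^2+(1-\theta)(|d\omega|^2+|d^*\omega|^2)$ is at least
$$\theta a_{11}^2+\frac{\theta b^2}{n-1}+(1-\theta)(a_{11}+b)^2+\sum_{i>1}\Big[\theta a_{i1}^2+\theta a_{1i}^2+(1-\theta)(a_{i1}-a_{1i})^2\Big].$$
Minimizing over $b$ and over the $a_{1i}$, $i>1$, gives
\begin{equation}\label{rk}
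\theta|\nabla\omega|^2+(1-\theta)\big(|d\omega|^2+|d^*\omega|^2\big)\ge k(\theta)\big|\nabla|\omega|\big|^2,
\end{equation}
where
$$k(\theta)=\theta+\frac{\theta(1-\theta)}{\theta+(n-1)(1-\theta)}.$$
On the zero set of $\omega$, the right side of \eqref{rk} vanishes almost everywhere.

Now $Q(\omega)=\|d\omega\|_2^2+\|d^*\omega\|_2^2$. By \eqref{sp}, we also have $Q(\omega)\ge\|\nabla\omega\|_2^2-A\|\nabla|\omega|\|_2^2$. Hence
$$Q(\omega)\ge\big(k(\theta)-\theta A\big)\|\nabla|\omega|\|_2^2 .$$
The number $\kappa$ solves $2\kappa-\frac{n-2}{n-1}\kappa^2=A$, that is, $1-A=s^2-\frac{\kappa^2}{n-1}$. With $\theta=\frac{(n-1)s}{1+(n-2)s}$ we find
$$k(\theta)-\theta A=\theta\Big(1-A+\frac{\kappa}{n-1}\Big)=\theta s\Big(s+\frac{\kappa}{n-1}\Big)=s^2.\qedhere$$
\end{proof}

{\it Remark.} There is also a strict gain under the hypothesis \eqref{vsp} of \cite{MO}. In that case $\|\nabla\omega\|_2^2\le Q(\omega)/(1-A)$, so \eqref{rk} gives \eqref{K} with $s^2=(1-A)k(\theta)/(1-A(1-\theta))$. Since $k(\theta)=1-O((1-\theta)^2)$, this exceeds $1-A$ for $\theta$ close to $1$.

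\subsection{A weighted resolvent inequality}\label{res}

In this subsection we assume only \eqref{K}. Set
$$q=\frac{2}{1+s},\qquad\text{so that}\qquad sq=2-q,\quad 1-\frac1q=\frac{1-s}2 .$$
H\"older's inequality gives
\begin{equation}\label{hol}
\|\psi^sf\|_q\le\|\psi\|_2^s\,\|f\|_2,\qquad\psi\ge0.
\end{equation}
If $\omega\in C_0^\infty(E)$ and $\phi\ge0$ is locally Lipschitz, then $\langle\cL\omega,\phi^2\omega\rangle=Q(\phi\omega)-\int|\omega|^2|\nabla\phi|^2$. By approximation, \eqref{K} extends to compactly supported Lipschitz sections. Therefore
\begin{equation}\label{ims}
\langle\cL\omega,\phi^2\omega\rangle\ge s^2\int_M\big|\nabla(\phi|\omega|)\big|^2-\int_M|\omega|^2|\nabla\phi|^2 .
\end{equation}
By density, \eqref{ims} also holds for $\omega$ in the domain $D(\cL)$ when $\phi$ is bounded and Lipschitz.

\begin{proposition}\label{key}
Let $t>0$, let $\rho\in L^2\cap L^\infty_{\rm loc}$ be non-negative and non-zero, and put $\psi=(1+st\Delta)^{-1}\rho$. For every $\omega\in D(\cL)$,
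\begin{equation}\label{k0}
\int_M|\omega|^q\Big[(2-q)\psi^{1-q}\rho+(q-1)\psi^{2-q}\Big]\le\big\|\psi^s(1+t\cL)\omega\big\|_q^q .
\end{equation}
In particular,
\begin{align}
\|\rho^s\omega\|_q&\le\big\|\psi^s(1+t\cL)\omega\big\|_q,\label{k1}\\
\int_M|\omega|\rho&\le(2-q)^{-1/q}\,\langle\psi,\rho\rangle^{(1-s)/2}\,\big\|\psi^s(1+t\cL)\omega\big\|_q.\label{k2}
\end{align}
\end{proposition}

\begin{proof}
The function $\psi$ is positive, of class $C^1$, and in $L^2$. By essential self-adjointness, \eqref{hol} and Fatou's lemma, it suffices to prove \eqref{k0} for $\omega\in C_0^\infty(E)$. Put
$$u=|\omega|,\qquad z=u/\psi,\qquad \gamma=\frac{s}{1+s}=1-\frac q2,\qquad\phi=\max(z,\varepsilon)^{-\gamma}.$$
Since $\gamma=s(1-\gamma)$, we have $z|\nabla\phi|=s|\nabla(z\phi)|$ on $\{z>\varepsilon\}$. Elsewhere $\nabla\phi=0$ almost everywhere. Thus
$$u^2|\nabla\phi|^2\le s^2\psi^2|\nabla(\phi u/\psi)|^2 .$$
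We insert this in \eqref{ims} and apply Picone's identity
$$|\nabla g|^2-\psi^2|\nabla(g/\psi)|^2=\nabla(g^2/\psi)\cdot\nabla\psi$$
to $g=\phi u$. As $st\Delta\psi=\rho-\psi$, the result is
$$t\langle\cL\omega,\phi^2\omega\rangle\ge s^2t\int_M\phi^2u^2\,\frac{\Delta\psi}{\psi}=s\int_M\phi^2u^2\Big(\frac\rho\psi-1\Big).$$
With $f=(1+t\cL)\omega$, this yields
$$\int_M\phi^2u^2\Big(s\frac\rho\psi+1-s\Big)\le\int_M\phi^2u\,|f| .$$
As $\varepsilon\downarrow0$, $\phi^2u$ increases to $u^{q-1}\psi^{2-q}$. By monotone convergence and Young's inequality,
$$\int_Mu^q\big(s\psi^{1-q}\rho+(1-s)\psi^{2-q}\big)\le\frac1q\int_M|f|^q\psi^{2-q}+\frac{1-s}2\int_Mu^q\psi^{2-q}.$$
Move the last term to the left and multiply by $q$. Since $qs=2-q$ and $q(1-s)/2=q-1$, we obtain \eqref{k0}.

By the weighted arithmetic-geometric mean inequality, the bracket in \eqref{k0} is at least $\rho^{2-q}$. This gives \eqref{k1}. Finally, \eqref{k2} follows from \eqref{k0} and H\"older's inequality in the form
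$$\int_Mu\rho\le\Big(\int_Mu^q\psi^{1-q}\rho\Big)^{1/q}\Big(\int_M\psi\rho\Big)^{1-1/q}.\qedhere$$
\end{proof}

\subsection{Pointwise estimates}\label{point}

\begin{proposition}\label{diag}
Under (A), (B) and \eqref{K},
$$|h_{2t}(x,x)|\le C\,\frac{H(x,\sqrt t)^{1-s}}{|B(x,\sqrt t)|},\qquad x\in M,\ t>0 .$$
\end{proposition}

\begin{proof}
Fix $x$ and $t$, and set
$$r=\tfrac12\min(\ell(x),\sqrt t),\qquad\rho=|B(x,r)|^{-1}e^{-d(x,\cdot)/r}.$$
Assumptions (A) and (B) imply the following mean value inequality (see \cite{G1} and \cite[Section 5.2]{SC}). A non-negative weak subsolution of the heat equation on $B(x,r)\times(t-r^2,t]$ is bounded at $(x,t)$ by $C$ times its average over this cylinder. Since $V\le r^{-2}$ on $B(x,r)$, this applies to $e^{-\tau/r^2}|e^{-\tau\cL}f|$ and gives
\begin{equation}\label{mv}
|e^{-t\cL}f(x)|\le C\sup_{3t/4\le\tau\le t}\int_M|e^{-\tau\cL}f|\,\rho .
\end{equation}

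Let $\psi_j=(1+st\Delta)^{-j}\rho$, and fix an integer $k>\nu_0/4$. We apply \eqref{k2} once, then \eqref{k1} with $\psi_1,\dots,\psi_{k-1}$ in place of $\rho$, and then \eqref{hol}. For $\omega\in D(\cL^k)$ we obtain
\begin{equation}\label{chain}
\int_M|\omega|\rho\le C\,\langle\psi_1,\rho\rangle^{(1-s)/2}\,\|\psi_k\|_2^s\,\|(1+t\cL)^k\omega\|_2 .
\end{equation}
For $\omega=e^{-\tau\cL}f$ with $\tau\ge3t/4$, the last factor is at most $C\|f\|_2$.

The other two factors involve only $\Delta$. By (A), $\|\rho\|_2^2\le C/|B(x,r)|$. For $\tau\ge r^2$, Minkowski's inequality, (A) and (B) give
$$\|P_\tau\rho\|_2\le\int_M\rho(y)\,p_{2\tau}(y,y)^{1/2}dy\le C|B(x,\sqrt\tau)|^{-1/2}.$$
Hence $\|P_\tau\rho\|_2^2\le C/|B(x,\max(r,\sqrt\tau))|$ for all $\tau>0$. As $2r\le\sqrt t$,
$$\langle\psi_1,\rho\rangle=\frac1{st}\int_0^\infty e^{-\tau/st}\|P_{\tau/2}\rho\|_2^2\,d\tau\le\frac Ct\int_r^{\sqrt t}\frac{\sigma\,d\sigma}{|B(x,\sigma)|}=C\,\frac{H(x,\sqrt t)}{|B(x,\sqrt t)|}.$$
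Since $k>\nu_0/4$, we also have
$$\|\psi_k\|_2\le C\int_0^\infty\theta^{k-1}e^{-\theta}\|P_{\theta st}\rho\|_2\,d\theta\le C|B(x,\sqrt t)|^{-1/2}.$$
Substituting into \eqref{chain} and \eqref{mv} proves the proposition.
\end{proof}

To leave the diagonal we use the wave equation method of \cite{CGT,Si}, in the following form.

\begin{lemma}\label{off}
Let $Q\ge0$, $t>0$ and $N\ge0$. Suppose that
$$|h_{2\tau}(x,x)|^{1/2}\le(t/\tau)^N\,\Gamma(x),\qquad x\in M,\ 0<\tau\le t.$$
Then, for $c<1/4$ and every unit vector $v\in E_x$,
$$|h_t(x,y)|\le C\,\Gamma(x)\Gamma(y)\,e^{-c\,d^2(x,y)/t},\qquad\big\|e^{d(x,\cdot)/\sqrt t}\,h_t(\cdot,x)v\big\|_2\le C\,\Gamma(x),$$
where $C$ depends only on $N$ and $c$.
\end{lemma}

\begin{proof}
Fix an integer $k>N$. Writing $(1+t\cL)^{-k}$ as an integral of the semigroup, we get $|(1+t\cL)^{-k}f(x)|\le C\Gamma(x)\|f\|_2$. Put $\|\Phi\|_*=\sup_\lambda(1+t\lambda^2)^{2k}|\Phi(\lambda)|$. The kernel $K_\Phi$ of $\Phi(\sqrt{\cL})$ then satisfies
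$$|K_\Phi(x,y)|\le C\|\Phi\|_*\Gamma(x)\Gamma(y),\qquad\|K_\Phi(\cdot,x)v\|_2\le C\|\Phi\|_*\Gamma(x).$$
The choice $\Phi(\lambda)=e^{-t\lambda^2}$ handles the region $d(x,y)\le\sqrt t$.

Next choose $\varepsilon>0$ with $c<(1-\varepsilon)^2/4$. Let $\chi$ be smooth and even, equal to $0$ on $[0,1-\varepsilon]$ and to $1$ on $[1-\varepsilon/2,\infty)$. For $R\ge\sqrt t$ put
$$\Phi_R(\lambda)=\frac1{\sqrt{4\pi t}}\int_{\R}\chi(\sigma/R)\,e^{-\sigma^2/4t}\cos(\sigma\lambda)\,d\sigma .$$
By finite propagation speed, $h_t(x,y)=K_{\Phi_R}(x,y)$ when $d(x,y)\ge R$. Repeated integration by parts gives $\|\Phi_R\|_*\le Ce^{-cR^2/t}$. Take $R=d(x,y)$ for the first estimate, and sum over $R=j\sqrt t$, $j\ge1$, for the second.
\end{proof}

\subsection{The $L^1$ estimates}\label{mass}

We now show that the scales $R$ at which $|B(x,R)|$ is much larger than $R^{2p}$ contribute almost nothing. As in \cite{CZ}, we couple the growth of the $L^1$ norm with a Nash type argument. The exponential weight is in the spirit of \cite{G2}.

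\begin{proposition}\label{ode}
Under the assumptions of Theorem \ref{gen}{\rm(c)} there is $C_0$ with the following property. Let $0<\varepsilon\le1$ and $1\le\tau_0\le t$, and suppose that $|B(x,\sqrt\tau)|\ge\varepsilon^{-2p}\tau^p$ for all $\tau\in(\tau_0,t]$. Then
$$|h_{2t}(x,x)|\le\frac C\varepsilon\Big(\frac t{\tau_0}\Big)^{C_0\varepsilon}\frac{H(x,\sqrt{\tau_0})^{1-s}}{|B(x,\sqrt t)|}.$$
\end{proposition}

\begin{proof}
Fix a unit vector $v\in E_x$. For $\tau\in[\tau_0,t]$ set
$$\omega_\tau=h_\tau(\cdot,x)v,\qquad\xi=\frac{d(x,\cdot)}{\sqrt\tau},\qquad w=e^\xi|\omega_\tau|,\qquad b(\tau)=\int_Me^{-2\xi}.$$
By (A), $b(\tau)$ is comparable to $|B(x,\sqrt\tau)|$, and $\tau b'\le C_1b$. Define
$$J=b\,\|w\|_2^2,\qquad G=\tau b\,\|\nabla w\|_2^2,\qquad F(\tau)=\|\omega_{\tau_0}\|_1+\int_{\tau_0}^\tau\!\int_MV|\omega_\theta|\,d\theta .$$
The semigroup of $\nabla^*\nabla+\cR_+$ is dominated by $P_t$, hence contractive on $L^1$. Duhamel's formula therefore gives $\|\omega_\tau\|_1\le F(\tau)$.

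\medskip
{\it Step 1.} We claim that
\begin{equation}\label{J}
\tau J'+s^2G\le CF^2 .
\end{equation}
Apply \eqref{ims} with $\phi=e^\xi$. Since $|\nabla\xi|^2\le1/\tau$ and $\partial_\tau\xi=-\xi/2\tau$,
$$\frac d{d\tau}\|w\|_2^2\le-2s^2\|\nabla w\|_2^2+\frac1\tau\int_M(2-\xi)w^2 .$$
This inequality and the following ones hold in the sense of distributions. To justify it, replace $d(x,\cdot)$ by $\min(d(x,\cdot),R)$, integrate in $\tau$, and let $R\to\infty$, using Fatou's lemma and the Gaussian decay given by \eqref{dom} and (B). With $\Lambda=2+C_1$, it follows that
$$\tau J'\le-2s^2G+\Lambda b\int_{\{\xi\le\Lambda\}}w^2 .$$
For $\delta>0$ the spectral theorem gives $\|w-P_{\delta\tau}w\|_2^2\le\delta\tau\|\nabla w\|_2^2$. By (A) and (B), $p_{\delta\tau}(y,z)e^{\xi(z)}\le C_\delta/b$ whenever $\xi(y)\le\Lambda$. So $P_{\delta\tau}w\le C_\delta F/b$ on $\{\xi\le\Lambda\}$, and
$$b\int_{\{\xi\le\Lambda\}}w^2\le2\delta G+C_\delta'F^2 .$$
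The choice $2\delta\Lambda=s^2$ yields \eqref{J}.

\medskip
{\it Step 2.} By H\"older's inequality and \eqref{sp},
$$F'\le\Big(\int_MVe^{-2\xi}\Big)^{1/2}\Big(\int_MVw^2\Big)^{1/2}\le\big(\|V\|_p\,b^{1-1/p}\big)^{1/2}\Big(\frac{AG}{\tau b}\Big)^{1/2}.$$
The volume hypothesis gives $\tau b^{-1/p}\le C\varepsilon^2$, hence $\tau F'\le C\varepsilon G^{1/2}$. For $Z=F^2+\varepsilon J$ we deduce
$$\tau Z'\le\varepsilon\big(CFG^{1/2}-s^2G+CF^2\big)\le C_0\varepsilon Z,$$
with $C_0$ independent of $\varepsilon$. Thus $\varepsilon J(t)\le(t/\tau_0)^{C_0\varepsilon}Z(\tau_0)$.

\medskip
{\it Step 3.} By the Cauchy--Schwarz inequality, $F(\tau_0)^2\le J(\tau_0)$, so $Z(\tau_0)\le2J(\tau_0)$. The definition of $H$ shows that
\begin{equation}\label{reg}
H(x,\sqrt\tau)\le C(\tau'/\tau)\,H(x,\sqrt{\tau'}),\qquad0<\tau\le\tau'.
\end{equation}
(If $\ell(x)\le\sqrt\tau$, the two integrals have the same lower limit. Otherwise the left side is bounded.) Hence Proposition \ref{diag} and Lemma \ref{off} give $J(\tau_0)\le CH(x,\sqrt{\tau_0})^{1-s}$. It remains to observe that $|h_{2t}(x,x)|=\sup_v\|\omega_t\|_2^2\le\sup_vJ(t)/b(t)$.
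\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{gen}}\label{end}

By Proposition \ref{diag}, \eqref{reg} and (A), Lemma \ref{off} applies with
$$\Gamma(x)^2=C\,H(x,\sqrt t)^{1-s}/|B(x,\sqrt t)|.$$
Replacing $|B(y,\sqrt t)|$ by $|B(x,\sqrt t)|$ costs a power of $1+d(x,y)/\sqrt t$, which is absorbed by an arbitrarily small change of $c$. This proves (a).

Assume (C). Then $\ell\ge2r_0$ for some constant $r_0\in(0,\frac12]$, so $H(x,R)\le C$ for $R\le1$. To obtain \eqref{power}, it suffices to show that
\begin{equation}\label{suff}
|h_{2t}(x,x)|\le C\,t^\alpha/|B(x,\sqrt t)|,\qquad t\ge1 .
\end{equation}
Indeed, Lemma \ref{off} then applies with $\Gamma(x)^2=Ct^\alpha/|B(x,\sqrt t)|$. Its first estimate gives the pointwise bound. Its second gives $\|h_t(\cdot,x)v\|_1\le Ct^{\alpha/2}$ by the Cauchy--Schwarz inequality.

By \eqref{nu} and (A), for $R\ge1$,
$$H(x,R)\le C\int_{r_0}^R(R/r)^{\nu-2}\,\frac{dr}r\le CR^{\nu-2}.$$
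Together with Proposition \ref{diag}, this proves (b).

For (c), let $\alpha>0$ be either of the two stated exponents. Fix $\varepsilon\le1$ with $C_0\varepsilon\le\alpha$, and put
$$\tau_0=\sup\Big(\{1\}\cup\big\{\tau\in[1,t]:\ |B(x,\sqrt\tau)|<\varepsilon^{-2p}\tau^p\big\}\Big),\qquad R=\sqrt{\tau_0}.$$
By Proposition \ref{ode}, \eqref{suff} follows once we show $H(x,R)^{1-s}\le CR^{2\alpha}$. This is clear if $R=1$. Otherwise $|B(x,R)|\le CR^{2p}$, and under \eqref{unp} we get $H(x,R)\le CR^{2p-2}$ at once.

In general, placing disjoint unit balls along a geodesic ray and using (D) and (A), we have $|B(x,r)|\ge cr$ for $r\ge r_0$. Consequently
$$H(x,R)\le C\int_0^\infty\min\Big\{R^{2p-2}r,\ (R/r)^{\nu-2}\Big\}\frac{dr}r=C'R^{(2p-1)\frac{\nu-2}{\nu-1}},$$
because the two terms agree at $r=R^{(\nu-2p)/(\nu-1)}$. This proves (c). Theorem \ref{main} follows from (b), (c) and Proposition \ref{pk}. \qed

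\medskip
{\it Remarks.} (1) Under (C) and (D), Lemma \ref{off} also applies for $t\ge1$ with a constant $\Gamma$. So $t^\alpha/|B(x,\sqrt t)|$ may be replaced by its minimum with $1$, as in \cite{CZ}.

(2) Suppose $h_t$ has a Gaussian upper bound for $t\le1$, as it does under the Kato class assumption of \cite{MO}. Then \eqref{mv} holds with $r=\frac12\min(1,\sqrt t)$, by the semigroup property. Thus (a) holds with $\ell\equiv1$, and (b) holds without (C).

\section{Optimality of the exponents}\label{opt}

Both lower bounds rest on the following observation.

\begin{lemma}\label{low}
Let $S=\Delta-W$ be a non-negative Schr\"odinger operator on a complete manifold, with $W$ bounded. Let $u\in W^{2,\infty}_{\rm loc}$ be positive with $Su\ge0$. Let $\chi\in C_0^\infty$ satisfy $\chi(o)=1$ and $|S(\chi u)|\le u/(2t)$. Then $e^{-tS}(\chi u)(o)\ge u(o)/2$.
\end{lemma}

\begin{proof}
Since $u$ is a positive supersolution, $e^{-\tau S}u\le u$. Hence
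$$\chi u-e^{-tS}(\chi u)=\int_0^te^{-\tau S}S(\chi u)\,d\tau\le u/2.\qedhere$$
\end{proof}

\subsection{The Hodge Laplacian}

The next example shows that Theorem \ref{gen}(b) cannot be improved, even for $1$-forms and even by a logarithm.

\begin{proposition}\label{sol}
Let $\nu\ge3$ be an integer and $0<s<1$. There is a metric on $M=\R^\nu\times\mathbb T^2$ satisfying (A)--(D), with $|B(x,r)|\asymp r^\nu$ for $r\ge1$, such that:
\begin{itemize}
\item[(i)] $V\in L^p$ for all $p>\nu/2$, and \eqref{sp} holds with $A=2(1-s)$;
\item[(ii)] $\vec\Delta$ satisfies \eqref{K};
\item[(iii)] for some $x_0\in M$ and all large $t$,
$$|\vec p_t(x_0,x_0)|\ge c\,t^{(1-s)(\nu-2)/2}/|B(x_0,\sqrt t)| .$$
\end{itemize}
\end{proposition}

\begin{proof}
The fibres are those of a compact Sol manifold. On $\mathbb T^2=\R^2/\mathbb Z^2$, take linear coordinates $(\xi,\zeta)$ along the eigenvectors of $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, and let
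$$g_a=e^{2a}d\xi^2+e^{-2a}d\zeta^2,\qquad a\in\R.$$
This matrix provides an isometry between $g_a$ and $g_{a+a_0}$ for a fixed $a_0>0$. The tori $(\mathbb T^2,g_a)$ therefore have bounded diameter, and their first non-zero eigenvalue is at least some $\lambda>0$. They all have the same area. For a large constant $L$, put
$$\beta=(1-s)\frac{\nu-2}2,\qquad\varphi(y)=\frac\beta2\log\Big(1+\frac{|y|^2}{L^2}\Big),\qquad g=|dy|^2+g_{\varphi(y)} .$$
The volume form of $g$ is the product one. Since $|\nabla\varphi|\le\beta/|y|$, Hardy's inequality on $\R^\nu$ gives
\begin{equation}\label{hardy}
\|a\nabla\varphi\|_2\le(1-s)\|\nabla a\|_2,\qquad a\in C_0^\infty(\R^\nu).
\end{equation}

{\it Step 1: curvature.} By the formulas for multiply warped products, the Ricci tensor equals $-2\,d\varphi\otimes d\varphi$ on $\R^\nu$. It has eigenvalues $\Delta\varphi$ and $-\Delta\varphi$ in the directions $\xi$ and $\zeta$, and no mixed terms. In particular $|\Ric|\le C/L^2$. As $2\beta\le\nu-2$,
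$$-\Delta\varphi=\beta\,\frac{\nu L^2+(\nu-2)|y|^2}{(L^2+|y|^2)^2}\ge2|\nabla\varphi|^2,$$
so $V=-\Delta\varphi$. Integrating by parts in $y$ and using \eqref{hardy},
$$\int_MVf^2=-2\int_Mf\,\nabla f\cdot\nabla\varphi\le2(1-s)\|\nabla f\|_2^2 .$$
This proves (i) and (C).

\medskip
{\it Step 2: Assumptions (A), (B), (D).} The projection onto $\R^\nu$ is a Riemannian submersion whose fibres have bounded diameter and constant area. With the Bishop--Gromov inequality, this gives $|B(x,r)|\asymp r^\nu$ for $r\ge1$, as well as (A) and (D).

On torus-invariant functions, $\Delta$ is the Euclidean Laplacian. On their orthogonal complement, $\Delta\ge\lambda$. So
$$p_t(x,x)\le Ct^{-\nu/2}+e^{-\lambda(t-1)}p_1(x,x),\qquad t\ge1.$$
For $t\le1$, \cite{LY} gives $p_t(x,x)\le C/|B(x,\sqrt t)|$. This bound thus holds for all $t$, and Lemma \ref{off} gives (B).

\medskip
{\it Step 3: proof of (ii).} Let $\nabla^0$ be the metric connection for which the orthonormal coframe $dy_1,\dots,dy_\nu,\,e^\varphi d\xi,\,e^{-\varphi}d\zeta$ is parallel. As $|\nabla|\omega||\le|\nabla^0\omega|$, it suffices to show that $Q(\omega)\ge s^2\|\nabla^0\omega\|_2^2$. Both sides are invariant under the torus action. We may therefore treat invariant forms and forms of zero average separately.

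An invariant form is $\omega=\omega_0+a\,e^\varphi d\xi+b\,e^{-\varphi}d\zeta$, where $\omega_0$ is a $1$-form on $\R^\nu$ and $a,b$ are functions of $y$. Computing $d\omega$ and $d^*\omega$ gives
\begin{equation}\label{block}
Q(\omega)=\|\nabla^0\omega_0\|_2^2+\|\nabla a+a\nabla\varphi\|_2^2+\|\nabla b-b\nabla\varphi\|_2^2 .
\end{equation}
By \eqref{hardy}, this is at least $s^2\|\nabla^0\omega\|_2^2$.

If $\omega$ has zero average, then $\lambda\|\omega\|_2^2\le\|\nabla^0\omega\|_2^2$. Moreover $|\nabla\omega-\nabla^0\omega|\le C|\nabla\varphi||\omega|\le C'|\omega|/L$. Bochner's formula then gives $Q(\omega)\ge(1-C/L)\|\nabla^0\omega\|_2^2$, which suffices for $L$ large.

\medskip
{\it Step 4: proof of (iii).} By \eqref{block}, the forms $a\,e^\varphi d\xi$ reduce $\vec\Delta$. On them it acts as $S=\Delta+|\nabla\varphi|^2+\Delta\varphi$ on $\R^\nu$. The function $u=e^{-\varphi}$ satisfies $Su=0$ and $|\nabla u|\le\beta u/|y|$. Let $\chi$ be a standard cut-off, equal to $1$ for $|y|\le R/2$ and to $0$ for $|y|\ge R$. Then $|S(\chi u)|\le CR^{-2}u$ and $\|\chi u\|_2^2\le CR^{\nu-2\beta}$. Take $t=R^2/(2C)$ and a point $x_0$ above the origin. Lemma \ref{low} yields
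$$|\vec p_{2t}(x_0,x_0)|\ge c\,\|\chi u\|_2^{-2}\ge c'\,t^{\beta-\nu/2}.\qedhere$$
\end{proof}

This manifold satisfies \eqref{unp}. So the exponent $(1-s)(p-1)$ in Theorem \ref{gen}(c) is also sharp in the limit $p\downarrow\nu/2$.

\subsection{Schr\"odinger operators}

For $\Delta-V$, the dependence on $A$, $\nu$ and $p$ given by Theorem \ref{gen} is optimal.

\begin{proposition}\label{cone}
Let $n\ge3$, $0<A<1$, $s=\sqrt{1-A}$ and $1\le p<\infty$. Put
$$\alpha=(1-s)\,\frac{n-2}{n-1}\Big(\min\Big\{p,\frac n2\Big\}-\frac12\Big).$$
There is a family of pointed $n$-manifolds $(M,o)$ of non-negative curvature, potentials $V\ge0$ and times $t\to\infty$ with the following properties. Assumptions (A)--(D), \eqref{nu} with $\nu=n$, \eqref{sp} and $\|V\|_p\le C$ hold uniformly. The heat kernel of $\Delta-V$ satisfies
$$h_t(o,o)\ge c\,t^\alpha/|B(o,\sqrt t)|$$
if $p\ne n/2$, and the same bound up to a power of $\log t$ if $p=n/2$. For $p>n/2$ one can keep $M$ and $V$ fixed.
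\end{proposition}

\begin{proof}
Let $4\le L\le R$. Let $M$ be $\R^n$ with origin $o$ and metric $dr^2+f(r)^2g_{S^{n-1}}$, where $f$ is smooth and concave, $f(r)=r$ for $r\le\frac12$, and $f(r)=1+r/L$ for $r\ge2$. The curvature is non-negative, so (A), (B) and \eqref{nu} hold uniformly by the Bishop--Gromov and Li--Yau \cite{LY} theorems. Since $0\le f'\le1$ and $f\ge\frac12$ for $r\ge\frac12$, so does (D).

Put $\sigma=(1-s)(n-2)/2$ and $\sigma'=n-2-\sigma$, so that $\sigma\sigma'=A(n-2)^2/4$. Let
$$V=\sigma\sigma'\,(L+r)^{-2}\,\mathbf 1_{\{2\le r\le R\}} .$$
Then \eqref{sp} follows by applying, along each ray with $\varrho=L+r$, Hardy's inequality
$$\frac{(n-2)^2}4\int_{L+2}^\infty g^2\varrho^{n-3}d\varrho\le\int_{L+2}^\infty g'^2\varrho^{n-1}d\varrho,$$
which holds for all $g$ vanishing near infinity.

With $z=(L+r)/(L+2)$, define $u=1$ for $r\le2$ and
$$u=\frac{\sigma'z^{-\sigma}-\sigma z^{-\sigma'}}{\sigma'-\sigma}\quad\text{for }r\ge2 .$$
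Then $u\in W^{2,\infty}_{\rm loc}$, and $(\Delta-V)u\ge0$, with equality for $r<R$. For $r\ge2$ we have $u\asymp z^{-\sigma}$ and $|u'|\le Cu/r$. Let $\chi$ be a radial cut-off, equal to $1$ for $r\le R/2$ and to $0$ for $r\ge R$. Then
$$|(\Delta-V)(\chi u)|\le CR^{-2}u,\qquad\|\chi u\|_2^2\le CL(R/L)^{n-2\sigma}.$$
Also $|B(o,R)|\ge cL(R/L)^n$. Lemma \ref{low} gives, for $t=R^2/C$,
$$h_t(o,o)\,|B(o,\sqrt t)|\ge c\,(R/L)^{2\sigma}.$$
On the other hand,
$$\|V\|_p^p\le CL^{1-n}\int_L^{2R}\varrho^{\,n-1-2p}\,d\varrho .$$

If $p<n/2$, take $L=R^{(n-2p)/(n-1)}$. Then $\|V\|_p$ is bounded and $(R/L)^{2\sigma}=R^{2\alpha}$. If $p=n/2$, take $L=\log R$. If $p>n/2$, take $L=4$ and drop the restriction $r\le R$ in the definition of $V$; the argument is unchanged.
\end{proof}

For example, $n=10$, $p=2$ and $A=0.99$ give $\alpha=1.2$, whereas $(p-1)A=0.99$. This justifies the remark after Theorem \ref{gen}.

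\medskip
{\it Remark.} One question is not settled here. For $1$-forms the optimal exponent is known in terms of $s$, but not in terms of the scalar constant $A$. By Proposition \ref{sol} and Theorem \ref{main}, for integer $\nu\ge3$ and dimension $n=\nu+2$ it lies between
$$\frac A2\cdot\frac{\nu-2}2\qquad\text{and}\qquad\frac{A}{1+\sqrt{1-\frac{n-2}{n-1}A}}\cdot\frac{\nu-2}2 .$$
These values agree to first order as $A\to0$, and their ratio is always less than $2$. Likewise, for $p<\nu/2$ we have proved optimality only for Schr\"odinger operators, and only for constants depending on the data alone.

\section{Manifolds without the doubling property}\label{wd}

Proposition \ref{key} makes no use of volume growth. It therefore transfers any on-diagonal bound from functions to forms. In contrast with Theorem 5.1 of \cite{CZ}, the next result needs neither (D) nor integrability of $V$.

\begin{theorem}\label{nd}
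Assume only (C) and \eqref{K}, and let $0<\lambda<s$. There is $C=C(s,\lambda,\|V\|_\infty)$ such that, for all $x\in M$ and $T\ge2$,
$$|h_T(x,x)|\le C\Big(\frac1T\int_1^Tp_\tau(x,x)\,d\tau\Big)^{1-s}\,p_{\lambda T}(x,x)^s .$$
For $1$-forms this applies with $s=1-\kappa$ whenever the Ricci curvature is bounded below and \eqref{sp} holds with $0<A<n/(n-1)$.
\end{theorem}

\begin{proof}
Apply \eqref{k1} $k$ times, with $t/k$ in place of $t$, and then use \eqref{hol}. For $\rho$ as in Proposition \ref{key}, this gives
$$\big\|\rho^s(1+\tfrac tk\cL)^{-k}f\big\|_q\le\big\|(1+\tfrac{st}k\Delta)^{-k}\rho\big\|_2^s\,\|f\|_2 .$$
Letting $k\to\infty$,
\begin{equation}\label{sg}
\|\rho^se^{-t\cL}f\|_q\le\|P_{st}\rho\|_2^s\,\|f\|_2 .
\end{equation}

Now write $T=2t+1$, and take $\rho=p_{1/2}(x,\cdot)$, $\psi=(1+st\Delta)^{-1}\rho$ and $\omega=e^{-t\cL}f$. By \eqref{dom},
$$|e^{-T\cL/2}f(x)|\le C\int_M|\omega|\rho .$$
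Since $\lambda<s$, we can write $(1+t\cL)\omega=e^{-(\lambda t/s)\cL}g$ with $\|g\|_2\le C\|f\|_2$. By \eqref{k2}, and by \eqref{sg} with $\psi$ in place of $\rho$,
$$\int_M|\omega|\rho\le C\,\langle\psi,\rho\rangle^{(1-s)/2}\,\|P_{\lambda t}\psi\|_2^s\,\|f\|_2 .$$
As $p_\tau(x,x)$ is non-increasing in $\tau$,
$$\|P_{\lambda t}\psi\|_2^2\le\|P_{\lambda t}\rho\|_2^2=p_{1+2\lambda t}(x,x)\le p_{\lambda T}(x,x)$$
and
$$\langle\psi,\rho\rangle=\frac1{st}\int_0^\infty e^{-\tau/st}p_{1+\tau}(x,x)\,d\tau\le\frac CT\int_1^Tp_\tau(x,x)\,d\tau .$$
Take the supremum over $\|f\|_2=1$ and square.
\end{proof}

If $p_t(x,x)\le Ct^{-\nu/2}$ for $t\ge1$, with $\nu>2$, the theorem gives
$$|h_t(x,x)|\le Ct^{-\nu/2+(1-s)(\nu-2)/2},$$
which Proposition \ref{sol} shows to be optimal. If the bottom of the spectrum of $\Delta$ is $\lambda_0>0$, it gives exponential decay at every rate below $s^2\lambda_0$. The operator $\Delta-(1-s^2)\lambda_0$ shows that this threshold is optimal as well.

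\end{document}
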